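\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Le}{\mathbb{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\def\<{\langle}
\def\>{\rangle}
\def\proof{\noindent{\it Proof: }}
\def\qed{\hfill$\square$\medskip}

\begin{document}

\title{On isoparametric hypersurfaces in products of\\ arbitrarily many space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
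\maketitle

\begin{abstract}
We classify the isoparametric hypersurfaces of a Riemannian product of a Euclidean space and any number of real hyperbolic spaces, of arbitrary dimensions and curvatures. The result is local. Every such hypersurface comes from a single hyperbolic factor, is a tube around the diagonal of two homothetic factors, or is obtained from a Euclidean hyperplane or cylinder by means of Busemann functions. In particular, we find all the inhomogeneous ones. If spherical factors are allowed, the only further examples come from the product of the spheres, and we compute their angles with the factors. The first step of the proof is valid in every symmetric space. It shows that the unit normal of an isoparametric hypersurface stays in one of finitely many orbits of the isometry group, unless the square of the shape operator is the negative of the normal Jacobi operator on the image of the latter.
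\end{abstract}

\section{Introduction}

A hypersurface of a Riemannian manifold is \emph{isoparametric} if, locally, it and its nearby parallel hypersurfaces have constant mean curvature. Tojeiro \cite{To} used parallel families of $\Sf^n$ and $\Hy^n$ to describe the constant angle hypersurfaces of $\Sf^n\times\R$ and $\Hy^n\times\R$, and isoparametric families to produce hypersurfaces of constant mean curvature in these spaces; see \cite{CT} for two arbitrary space forms. This raises the question of which hypersurfaces of a product are themselves isoparametric.

For two factors the question has been answered in many cases: for $\Sf^2\times\R$ and $\Hy^2\times\R$ in \cite{DM}, for $\Sf^n\times\R$ and $\Hy^n\times\R$ in \cite{LP}, for $\Sf^n\times\R^m$ and $\Hy^n\times\R^m$ in \cite{TXY}, for $\Sf^2\times\Sf^2$ in \cite{Ur}, for $\Hy^2\times\Hy^2$ in \cite{GMY}, and very recently for $\Sf^n\times\Hy^m$ in \cite{CLY} and for $\Hy^n\times\Hy^m$ in \cite{LTY}. In all these spaces the normal turns out to make constant angles with the factors. With three factors this is false, as the inhomogeneous examples of Dom\'{\i}nguez-V\'azquez and Sanmart\'{\i}n-L\'opez \cite{DS} show. For an arbitrary number of hyperbolic factors, the homogeneous hypersurfaces were classified in \cite{DDO}, but to our knowledge the isoparametric ones have not been.

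To state our results, let
\begin{equation}\label{eq:Q}
Q=\Q^{n_1}_{c_1}\times\cdots\times\Q^{n_k}_{c_k}\times\R^m,\qquad c_i\neq0,\quad n_i\geq2,\quad k,m\geq 0,
\end{equation}
where $\Q^n_c$ is the simply connected space form of dimension $n$ and curvature $c$. The \emph{angle functions} $\theta_1,\dots,\theta_k$ of a hypersurface are the lengths of the components of its unit normal $N$ along the first $k$ factors.

Suppose that the hyperbolic factors are the first $h$ ones. On each of them choose a Busemann function $b_i$, so that $|\nabla b_i|=1$ and $\Delta b_i=(n_i-1)\sqrt{-c_i}$. With $y$ the projection onto $\R^m$, put
\begin{equation}\label{eq:pi}
\pi=(b_1,\dots,b_h,y)\colon Q\to\R^{h+m},\qquad \rho=(\Delta b_1,\dots,\Delta b_h,0)\in\R^{h+m}.
\end{equation}

\begin{theorem}\label{thm:main}
A connected hypersurface $M$ of $Q$ is isoparametric if and only if one of the following holds.
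\begin{itemize}
\item[$(i)$] Locally, $M$ is the product of an isoparametric hypersurface of the product of the spherical factors with the remaining factors.
\item[$(ii)$] $M$ is an open subset of $\pi^{-1}(\Sigma)$ for some choice of the $b_i$. Here $\Sigma$ is an affine hyperplane, or a tube around an affine subspace that is parallel to $\rho$ and has codimension at least two.
\item[$(iii)$] $M$ is an open subset of the product of a hypersurface $M'$ of one hyperbolic factor with the remaining factors. Here $M'$ is totally geodesic, or a tube around a totally geodesic subspace.
\item[$(iv)$] $M$ is an open subset of $\{x\in Q: d(\varphi(x_i),x_j)=r\}$. Here $r>0$, and $\varphi$ is a homothety between two distinct hyperbolic factors of the same dimension.
\end{itemize}
In case $(i)$ the angle functions are constant, and the nonzero ones are proportional to the corresponding numbers $(n_i-1)\sqrt{c_i}$.
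\end{theorem}

The hyperplanes in $(ii)$ give the homogeneous foliations of horospherical type of \cite{BT}, and the tubes in $(ii)$ give the examples of \cite{DS}. Thus the content of the theorem is that there are no others. We do not classify the hypersurfaces in $(i)$, a problem that contains the one for a single sphere. When there are no spherical factors the classification is complete, and it has the following consequence.

\begin{corollary}\label{cor:hom}
Assume that all $c_i<0$. Then every connected isoparametric hypersurface $M$ of $Q$ is an open subset of a complete one, and the following are equivalent:
\begin{itemize}
\item[$(a)$] $M$ is an open subset of a homogeneous hypersurface;
\item[$(b)$] $M$ has constant principal curvatures;
\item[$(c)$] $M$ has constant angle functions.
\end{itemize}
They fail exactly for the tubes in $(ii)$ whose axis has normal space not contained in $\R^m$. Such tubes exist if and only if $k\geq2$ and $k+m\geq3$.
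\end{corollary}

Our last result concerns an arbitrary simply connected symmetric space $Q=Q_+\times Q_-\times\R^m$, with $Q_+$ of compact type and $Q_-$ of noncompact type. Fix a maximal abelian subspace $\fa$ of a tangent space, and a closed Weyl chamber in $\fa$. The transvection group takes any tangent vector to exactly one vector of the chamber, which we call its \emph{type}. The type generalizes the angle functions. We write $m_\alpha$ for the multiplicity of a root $\alpha$, and $R_N=R(\cdot,N)N$.

\begin{theorem}\label{thm:sym}
Let $M$ be a connected isoparametric hypersurface of a simply connected symmetric space $Q$, with unit normal $N$ of type $\theta$ and shape operator $A$. Then one of the following holds.
\begin{itemize}
\item[$(a)$] $N$ is tangent to $Q_+$, and $\theta$ is constant and proportional to the sum of the $m_\alpha\alpha$ over all roots that are positive on $\theta$.
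\item[$(b)$] $N$ is tangent to $Q_-$, and $\theta$ is constant and belongs to a finite set that depends only on $Q$.
\item[$(c)$] $N$ is tangent to $Q_-\times\R^m$, $A$ commutes with $R_N$, and $A^2=-R_N$ on the image of $R_N$.
\end{itemize}
\end{theorem}

As in the papers on two factors, we start from the Jacobian of the parallel displacement. We regard it as a function on a whole flat, rather than on a normal geodesic. It is then an exponential polynomial in several variables, whose terms cannot cancel and which must factor in a special way. For hyperbolic factors, the bound on the number of factors involved comes from the fact that this determinant has no zeros in a product of half-planes, an observation familiar from the theory of stable polynomials \cite{BB}. The remaining cases are settled by studying the endpoints at infinity of the normal geodesics. We use none of the classifications for two factors.

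\section{Preliminaries}

Let $M$ be an isoparametric hypersurface of a simply connected symmetric space $Q$. Having constant mean curvature, $M$ is real analytic. Hence its signed distance function $f$ is analytic on a connected open set $U$, and
$$|\nabla f|=1,\qquad \Delta f=(D'/D)(f)$$
for some positive function $D$ of one variable. Put $N=\nabla f$ and $SX=\nabla_XN$. Then $S$ is symmetric, $SN=0$, and $-S$ restricts to the shape operator of each level set. We shall freely replace $U$ by smaller connected open sets; analyticity will allow us to return to $M$ at the end.

We use \cite{He} for the basic theory of symmetric spaces. Write $Q=G/K$ with $G$ the transvection group, and $\mathfrak g=\mathfrak k\oplus\fp$. We have
$$\fp=\fa\oplus\bigoplus_\alpha\fp_\alpha,\qquad \fa=\fa_+\oplus\fa_-\oplus\R^m,$$
where $\alpha$ runs over the positive roots. \emph{From now on the roots of $Q_+$ are multiplied by $\sqrt{-1}$.} With this convention, the Jacobi operator of $t\in\fa$ equals $-\alpha(t)^2$ on $\fp_\alpha$. We extend the inner product of $\fa$ complex bilinearly, and use it to identify linear forms with vectors.

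After shrinking $U$, the type $\theta$ of $N$ stays in one open face of the chamber. Then $\theta$ is analytic, and $N=g_*\theta$ for an analytic local section $g\colon U\to G$ of $G\to Q$. Let $\fz\subset\fa$ be the span of the face, and let $\mathcal R$ be the set of positive roots that do not vanish on it. Put
$$V=\bigoplus_{\alpha\in\mathcal R}g_*\fp_\alpha,\qquad V_0=V^\perp=\ker R_N,\qquad Y_t=g_*t\quad(t\in\fz).$$
Denote by $X_\alpha$ the component of $X$ in $g_*\fp_\alpha$, and by $\mu$ the endomorphism of $V\otimes\C$ that equals $\alpha(\theta)$ on $g_*\fp_\alpha$.

If $\omega$ is the $\mathfrak k$-component of $g^{-1}dg$, then $\nabla_X(g_*y)=g_*(dy(X)+[\omega(X),y])$ for any map $y\colon U\to\fp$. Moreover, for $t\in\fa$ the vector $[\omega(X),t]$ is orthogonal to $\fa$, and its $\fp_\alpha$-component is $\alpha(t)$ times a vector independent of $t$. Taking $y=\theta$ and $y=t$, we obtain
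\begin{equation}\label{eq:der}
SX=g_*d\theta(X)+\sum_{\alpha\in\mathcal R}(SX)_\alpha,\qquad
\nabla_XY_t=\sum_{\alpha\in\mathcal R}\frac{\alpha(t)}{\alpha(\theta)}(SX)_\alpha .
\end{equation}

For $p\in U$, $t\in\fz\otimes\C$ and $s\in\C$, let $P_p(t,s)$ be the determinant of the endomorphism of $T_pQ\otimes\C$ given by
$$X\mapsto (X+sSX)_{V_0}+\sum_{\alpha\in\mathcal R}\Big(\cosh\alpha(t)\,X_\alpha+\frac{\sinh\alpha(t)}{\alpha(\theta)}(SX)_\alpha\Big).$$
Expanding by rows gives
\begin{equation}\label{eq:exp}
P_p(t,s)=\sum_{\lambda\in\Lambda}c_\lambda(s)e^{\<\lambda,t\>},
\end{equation}
where the $c_\lambda$ are polynomials depending on $p$. Here $\Lambda\subset\fz\otimes\C$ is the finite set of restrictions to $\fz$ of the sums $\sum_{\mathcal R} j_\alpha\alpha$ with $j_\alpha\in\{-m_\alpha,-m_\alpha+2,\dots,m_\alpha\}$. Finally, let
$$\fw=\{v\in\fz:\<v,\theta\>\mbox{ is constant on }U\}.$$

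\begin{lemma}\label{le:jac}
The function $D$ is an exponential polynomial. For all $p\in U$, $v\in\fw\otimes\C$ and $s\in\C$ we have
\begin{equation}\label{eq:jac}
P_p(s\theta+v,s)\,D(x)=P_p(v,0)\,D(x+s),\qquad x=f(p)+\<v,\theta\>.
\end{equation}
\end{lemma}
\proof
Let $v\in\fw$ and $s\in\R$ be small, and put $\Phi_{s,v}=\exp(sN+Y_v)$ and $t=s\theta+v$. By (\ref{eq:der}), the vector $\nabla_X(sN+Y_v)$ has components $(\alpha(t)/\alpha(\theta))(SX)_\alpha$ and $s(SX)_{V_0}$. Solving the Jacobi equation shows that the Jacobian of $\Phi_{s,v}$ at $p$ is $P_p(t,s)$.

Since $\<SX,Y_v\>=X\<\theta,v\>=0$ for all $X$, we have $SY_v=0$. By (\ref{eq:der}), both $N$ and $Y_v$ are parallel along $Y_v$. So $\Phi_{0,v}$ is the time one flow of $Y_v$, and $f\circ\Phi_{0,v}=f+\<v,\theta\>$. As $N$ and $Y_v$ are tangent to a common flat, also $\Phi_{s,v}=\Phi_{s,0}\circ\Phi_{0,v}$. The map $\Phi_{s,0}$ is the flow of $N$, and $\operatorname{div}N=(D'/D)(f)$, so its Jacobian is $D(f+s)/D(f)$. This proves (\ref{eq:jac}) for small real $v$ and $s$. The case $v=0$ shows that $D$ is an exponential polynomial, and then (\ref{eq:jac}) holds in general by analytic continuation.
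\qed

We may therefore write
$$D(s)=\sum_{\beta\in B}q_\beta(s)e^{\beta s},$$
with $B\subset\C$ finite and the $q_\beta$ nonzero polynomials. We shall use twice the following elementary fact:
\begin{itemize}
\item[$(*)$] the sum of a real symmetric matrix and a diagonal matrix is invertible if the diagonal entries of the latter all have positive, or all have negative, imaginary part.
\end{itemize}
Indeed, the imaginary part of the associated sesquilinear form is definite.

\begin{proposition}\label{prop:dich}
$(1)$ If $B=\{\beta\}$, then all roots in $\mathcal R$ are real and $S$ preserves $V$. On $V$, the operator $S$ commutes with $\mu$, has trace $\beta$, and satisfies $S^2=\mu^2$.

\noindent $(2)$ If $B$ has at least two elements, then $\theta$ is constant and lies in $\fa_+$ or in $\fa_-$, and $(\beta-\beta')\theta\in\Lambda-\Lambda$ for all $\beta,\beta'\in B$. Moreover, $S$ vanishes on $V_0$, the $q_\beta$ are constant, and
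\begin{equation}\label{eq:fact}
P_p(t,s)=D\big(f(p)+\<t,\theta\>\big)\,E_p(t),
\end{equation}
where $E_p$ is a linear combination of exponentials whose exponents are orthogonal to $\theta$. If $\theta\in\fa_+$, then $\theta$ is proportional to $\sum_{\mathcal R}m_\alpha\alpha$.
\end{proposition}
\proof
Consider the finitely many analytic functions $\<\lambda-\lambda',\theta\>$ and $\<\lambda,\theta\>-\beta$ on $U$, where $\lambda,\lambda'\in\Lambda$ and $\beta\in B$. Call $p$ \emph{generic} if those which vanish at $p$ vanish identically. Generic points are dense. Fix one, and for $\beta\in\C$ put
$$J_\beta=\{\lambda\in\Lambda: c_\lambda\neq0,\ \<\lambda,\theta(p)\>=\beta\},\qquad
\Pi_\beta(v,s)=\sum_{\lambda\in J_\beta}c_\lambda(s)e^{\<\lambda,v\>}.$$
If $\lambda,\lambda'\in J_\beta$ are distinct, then $\<\lambda-\lambda',\theta\>\equiv0$. So $\lambda-\lambda'$ and its conjugate lie in $\fw\otimes\C$, and $\lambda,\lambda'$ have different restrictions to $\fw\otimes\C$. Consequently, if $J_\beta$ is nonempty then $\Pi_\beta$ does not vanish identically for $v\in\fw\otimes\C$.

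Comparing the coefficients of $e^{\beta s}$ in (\ref{eq:jac}) gives
\begin{equation}\label{eq:coef}
\Pi_\beta(v,s)\,D(x)=P_p(v,0)\,q_\beta(x+s)e^{\beta x},\qquad v\in\fw\otimes\C,
\end{equation}
where $q_\beta=0$ if $\beta\notin B$. Since $P_p(0,0)=1$, we conclude that
\begin{equation}\label{eq:J}
J_\beta\neq\emptyset\quad\mbox{if and only if}\quad\beta\in B.
\end{equation}
By genericity, every $J_\beta$ is then contained in $\fw\otimes\C$.

Next suppose that the set $\mathcal R_+$ of imaginary roots in $\mathcal R$ is nonempty. Put $\lambda_+=\sum_{\mathcal R_+}m_\alpha\alpha$. For $t\in\fz\cap\fa_+$, the term $e^{\<\lambda_+,t\>}$ of $P_p(t,0)$ can arise only by taking $j_\alpha=m_\alpha$ for all $\alpha\in\mathcal R_+$, because any other choice makes $\im\<\lambda,\theta\>$ smaller. Its coefficient is a nonzero multiple of the determinant of the compression of $\mu+S$ to $\bigoplus_{\mathcal R_+}g_*\fp_\alpha$. By $(*)$ it is not zero. Hence (\ref{eq:J}) shows that $B$ contains a nonreal number. As $D$ is real on $\R$, the set $B$ also contains its conjugate.

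\smallskip
$(1)$ If $B=\{\beta\}$, the last paragraph shows that $\mathcal R_+=\emptyset$, so $\mu$ is positive definite. By (\ref{eq:exp}) and (\ref{eq:J}),
\begin{equation}\label{eq:hom}
P_p(\tau\theta,s)=e^{\beta\tau}P_p(0,s)
\end{equation}
at generic points, hence at all points. Let $S_1\colon V\to V$ and $S_2\colon V_0\to V$ be the corresponding blocks of $S$. In the Taylor expansion of $\log P_p(\tau\theta,s)$ at the origin, the coefficients of $\tau$, $\tau s$ and $\tau^2$ are
$$\tr S_1,\qquad -|S_2|^2,\qquad \tfrac12(\tr\mu^2-\tr S_1^2).$$
Thus $\tr S_1=\beta$, $S_2=0$ and $\tr S_1^2=\tr\mu^2$.

By (\ref{eq:hom}) with $s=0$, the symmetric operator $\mu\coth(\tau\mu)+S_1$ is invertible for all real $\tau\neq0$. It is positive definite for small $\tau>0$ and negative definite for small $\tau<0$. Letting $\tau\to\pm\infty$, we see that $\mu+S_1$ and $\mu-S_1$ are positive semidefinite. Their product has trace zero, so it vanishes. Its symmetric and skew-symmetric parts give $S_1^2=\mu^2$ and $[\mu,S_1]=0$.

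\smallskip
$(2)$ Let $\beta\neq\beta'$ belong to $B$. By (\ref{eq:coef}),
$$\Pi_\beta(v,s)\,q_{\beta'}(x+s)e^{\beta'x}=\Pi_{\beta'}(v,s)\,q_\beta(x+s)e^{\beta x}.$$
Let $\theta_\fw$ be the orthogonal projection of $\theta$ onto $\fw$, which is constant. Comparing the exponents of the two sides as functions of $v$, we get
\begin{equation}\label{eq:trans}
J_\beta=J_{\beta'}+(\beta-\beta')\theta_\fw .
\end{equation}
Taking the inner product with $\theta$ yields $|\theta_\fw|^2=1$. Hence $\theta=\theta_\fw$ is constant, $\fw=\fz$, and all points are generic. By (\ref{eq:trans}), $(\beta-\beta')\theta\in\Lambda-\Lambda$. The real part of this vector lies in $\fa_-$ and its imaginary part in $\fa_+$. So $\theta$ lies in one of these two spaces.

By (\ref{eq:der}), $S$ takes values in $V$, and so it vanishes on $V_0$. Therefore $P_p$ does not depend on $s$, and the $q_\beta$ are constant. Now (\ref{eq:coef}) gives (\ref{eq:fact}), with $E_p=\Pi_\beta e^{-\beta x}/q_\beta$ for any $\beta\in B$.

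Finally, let $\theta\in\fa_+$, and put $\beta=\<\lambda_+,\theta\>$. We saw above that $J_\beta=\{\lambda_+\}$, and by conjugation $J_{-\beta}=\{-\lambda_+\}$. Here $\lambda_+$ already lies in $\fz\otimes\C$, since it is fixed by the reflections in the roots that vanish on $\theta$. Then (\ref{eq:trans}) gives $\lambda_+=\beta\theta$.
\qed

We end this section with some formulas for the case in which $Q$ is the product (\ref{eq:Q}), with all $c_i<0$ and all $\theta_i>0$. Put $\kappa_i=\sqrt{-c_i}$. The positive roots are $t\mapsto\kappa_it_i$. Also $V=\bigoplus V_i$, where $V_i$ consists of the vectors tangent to the $i$-th factor and orthogonal to $N$.

Multiplying the metric of the $i$-th factor by $\kappa_i^2$ does not change the connection, and identifies that factor with the unit hyperboloid in the Lorentzian space $\Le^{n_i+1}$. We denote the Lorentzian products by $(\ ,\ )$, and use them to measure lengths in the $V_i$. Let $x_i$ be the position vector, and $e_i$ the $(\ ,\ )$-unit vector in the direction of the $i$-th component of $N$. Define $a\colon TU\to V$ by
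$$(aX)_i=\nabla_Xe_i=(SX)_{V_i}/(\kappa_i\theta_i).$$
The restriction of $a$ to $V$ is self-adjoint for the inner product $\sum_iw_i(X_i,Y_i)$, where $w_i=\theta_i/\kappa_i$.

The null vectors $\xi_i^\pm=x_i\pm e_i$ satisfy $(\xi_i^+,\xi_i^-)=-2$ and
\begin{equation}\label{eq:xi}
d\xi_i^\pm(X)=\pm(X_i,e_i)\,\xi_i^\pm+\omega_i^\pm(X),\qquad\omega^\pm(X)=X_V\pm aX.
\end{equation}
They represent the endpoints $\zeta_i^\pm$ at infinity of the geodesic tangent to $e_i$. If we identify the tangent spaces of the ideal boundary at these points with $V_i$, then $d\zeta_i^\pm=\omega_i^\pm$.

For two ideal points, represented by future null vectors $\sigma$ and $\sigma'$, consider the function $\log|(\sigma,\sigma')|$. Its mixed second differential does not depend on the choice of representatives. At $(\zeta_i^+,\zeta_i^-)$ it is
\begin{equation}\label{eq:mixed}
\big(d\,d'\log|(\sigma,\sigma')|\big)(y,y')=-\tfrac12(y,y'),\qquad y,y'\in V_i.
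\end{equation}
Given a point $p\in U$, put $\eta_i^\pm=\xi_i^\pm(p)$. The null vectors
\begin{equation}\label{eq:chart}
\ell_i^\pm(u)=\eta_i^\pm+u+\tfrac14|u|^2\eta_i^\mp,\qquad u\in V_i(p),
\end{equation}
define coordinates on the ideal boundary around $\zeta_i^\pm(p)$.

\section{The proofs}

\noindent{\em Proof of Theorem \ref{thm:main}:}
It is clear that the hypersurfaces in $(i)$ are isoparametric, and it is classical for those in $(iii)$. The map $\pi$ is a Riemannian submersion, and
\begin{equation}\label{eq:lap}
\Delta(\bar f\circ\pi)=\big(\Delta\bar f+\<\rho,\nabla\bar f\>\big)\circ\pi
\end{equation}
for any function $\bar f$. Applied to a linear function, or to the distance to an affine subspace parallel to $\rho$, this settles $(ii)$. In $(iv)$, let $\delta$ be the distance between $\varphi(x_i)$ and $x_j$ in the metric of curvature $-1$. Then $|\nabla\delta|^2=-c_i-c_j$ and $\Delta\delta=-(c_i+c_j)(n_i-1)\coth\delta$, so the level sets of $\delta$ are isoparametric.

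We turn to the converse. The models in $(ii)$--$(iv)$ are closed analytic submanifolds, and their parallel hypersurfaces are of the same kind. So, by analyticity, it is enough to identify one level set of $f$ in some small open subset of $U$. Each $\theta_i$ is either identically zero or positive on the set $U$ of Section 2. In the first case $f$ is locally independent of the $i$-th factor, which we discard.

If a spherical factor remains, we are in case $(2)$ of Proposition \ref{prop:dich} with $\theta\in\fa_+$. The positive roots of the spheres are $t\mapsto\sqrt{-1}\sqrt{c_i}\,t_i$, with multiplicities $n_i-1$. This gives $(i)$ and the last assertion of the theorem, first on $U$ and then, by analyticity, on $M$. From now on all the curved factors are hyperbolic.

\medskip
\noindent{\bf Case 1: $B=\{\beta\}$.} By Proposition \ref{prop:dich}, $a$ vanishes on $V_0$ and $a^2=I$ on $V$. Let $V^\pm$ be the $(\pm1)$-eigenspaces of $a$ in $V$. They are orthogonal for $\sum w_i(\ ,\ )$, and $\omega^\pm$ is twice the projection onto $V^\pm$.

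\begin{lemma}\label{le:horo}
Each $V_i$ is contained in $V^+$ or in $V^-$.
\end{lemma}
\proof
We may shrink $U$ so that $\theta$ has constant rank. Fix $p\in U$, and let $L$ be the level set of $\theta$ through $p$. Since $S$ preserves $V$, (\ref{eq:der}) shows that $V$ is tangent to $L$. The maps $\zeta^\pm=(\zeta_1^\pm,\dots,\zeta_k^\pm)$ have constant rank. Near $p$ their images are submanifolds $\Gamma^\pm$ with tangent spaces $V^\pm$, and $(\zeta^+,\zeta^-)\colon L\to\Gamma^+\times\Gamma^-$ is a submersion.

Use the coordinates (\ref{eq:chart}) to regard $\Gamma^\pm$ as submanifolds of $V(p)$ through the origin. With $w_i=w_i(p)$, consider
$$\mathcal K(u,v)=\sum_iw_i\log\big|\tfrac12(\ell_i^+(u_i),\ell_i^-(v_i))\big|
=\sum_iw_i\log\Big(1-\tfrac12(u_i,v_i)+\tfrac1{16}|u_i|^2|v_i|^2\Big).$$
The $w_i$ are constant on $L$. So (\ref{eq:mixed}) and the orthogonality of $V^+$ and $V^-$ show that the mixed second differential of $\mathcal K$ vanishes on $\Gamma^+\times\Gamma^-$ near the origin. As $\mathcal K(u,0)=\mathcal K(0,v)=0$, the function $\mathcal K$ itself vanishes there.

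Differentiating in $v$ at $v=0$ gives $\sum w_i(u_i,y_i)=0$ for $u\in\Gamma^+$ and $y\in V^-(p)$. Hence $\Gamma^+$ is an open subset of the linear space $V^+(p)$. Similarly, $\Gamma^-$ is open in $V^-(p)$.

Take small $u\in V^+(p)$ and $v\in V^-(p)$. For $s$ near $0$ we have
$$0=\mathcal K(su,v)=\sum_i w_i\log k_i(s),$$
where the $k_i$ are polynomials. So the rational function $\sum w_i\,sk_i'(s)/k_i(s)$ is zero. Letting $s\to\infty$, we find $\sum w_i\deg k_i=0$. Since all $w_i>0$, it follows that $|u_i||v_i|=0$ for every $i$. Therefore one of $V^\pm(p)$ projects trivially to $V_i$, and then $V_i$ is contained in the other.
\qed

By the lemma and (\ref{eq:xi}), for each $i$ one of the maps $\zeta_i^\pm$ is constant. Let $b_i$ be a Busemann function of that ideal point. Then the $i$-th component of $N$ is a multiple of $\nabla b_i$. So locally $f=\bar f\circ\pi$, with $|\nabla\bar f|=1$. We have
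$$\<\rho,\nabla\bar f\>=\tr S|_V=\beta,$$
and (\ref{eq:lap}) shows that $\Delta\bar f$ is a function of $\bar f$. By Segre's theorem \cite{Se}, an isoparametric hypersurface of Euclidean space is an open subset of a hyperplane, or of a tube around an affine subspace of codimension at least two. In the latter case $\nabla\bar f$ covers an open subset of the unit sphere in the normal space of the axis. Since $\<\rho,\nabla\bar f\>$ is constant, $\rho$ is parallel to the axis. This is $(ii)$, and restoring the discarded factors preserves that description.

\medskip
\noindent{\bf Case 2: $B$ has at least two elements.} Now $\theta$ is constant and lies in $\fa_-$, so we may also discard the Euclidean factor. Put $\tau_i=\kappa_it_i$ and $z_i=e^{2\tau_i}$. Let $\tau$ be the endomorphism of $V$ that equals $\tau_i$ on $V_i$. Then
$$P_p=\det\nolimits_V(\cosh\tau+\sinh\tau\;a)=\det(\mu^{-1}\sinh\tau)\,\det\nolimits_V(\mu\coth\tau+S).$$
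Since $\coth\tau_i=(z_i+1)/(z_i-1)$, it follows from $(*)$ that
\begin{equation}\label{eq:stable}
P_p\neq0\quad\mbox{whenever }\im z_i>0\mbox{ for all }i.
\end{equation}

We have $\Lambda-\Lambda\subset\prod_i2\kappa_i\Z$, and $(\beta-\beta')\theta$ belongs to this lattice for all $\beta,\beta'\in B$. Hence there are $c>0$ and relatively prime positive integers $\nu_1,\dots,\nu_k$ such that $c\theta_i=2\kappa_i\nu_i$, and all differences $\beta-\beta'$ lie in $c\Z$. Thus $D(s)=e^{\beta_0s}q(e^{cs})$, where $q$ is a nonconstant polynomial with $q(0)\neq0$. By (\ref{eq:fact}),
$$P_p=e^{\beta_0(f+\<t,\theta\>)}\,q\big(e^{cf}z_1^{\nu_1}\cdots z_k^{\nu_k}\big)\,E_p(t).$$
If $\sum\nu_i\geq3$, the monomial $z_1^{\nu_1}\cdots z_k^{\nu_k}$ takes every nonzero value on the product of the upper half-planes. As $q$ has a nonzero root, this contradicts (\ref{eq:stable}). So either $k=1$, or $k=2$ and $\nu_1=\nu_2=1$.

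If $k=1$, we obtain $(iii)$ or a horosphere from Cartan's theorem \cite{Ca}: an isoparametric hypersurface of hyperbolic space is an open subset of a horosphere, of a totally geodesic hypersurface, or of a tube around a totally geodesic subspace. Horospheres are included in $(ii)$.

Let $k=2$ and $\nu_1=\nu_2=1$. Then $w_1=w_2$, so $a$ is symmetric on $V$ for the sum of the Lorentzian products, which we again denote by $(\ ,\ )$. The function $F=f/w_1$ satisfies $dF=(e_1,\cdot)+(e_2,\cdot)$.

The exponents of $E_p$ are orthogonal to $\theta$, and their differences lie in the above lattice. So $E_p$ is an exponential times a polynomial in a monomial $z_1^{\nu'}z_2^{-\nu''}$, with $\nu',\nu''$ positive integers. If this polynomial has a nonzero root, then (\ref{eq:stable}) forces $\nu'=\nu''=1$, as before. In every case,
\begin{equation}\label{eq:two}
P_p=e^{j_1\tau_1+j_2\tau_2}\,q(e^{cf}z_1z_2)\,\tilde q(z_1/z_2),
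\end{equation}
where the integers $j_1,j_2$ and the polynomial $\tilde q$ may depend on $p$. Setting $\tau_1=\tau_2=s$ and using $P_p(0)=1$, we get
\begin{equation}\label{eq:char}
\det\nolimits_V(\cosh s+\sinh s\;a)=e^{(j_1+j_2)s}\,q(e^{cf+4s})/q(e^{cf}).
\end{equation}
By continuity, $j_1+j_2$ is constant. So the eigenvalues of $a|_V$ depend only on $F$, and the multiplicities of $\pm1$ are constant.

An eigenvalue $\lambda\neq\pm1$ corresponds to the zero $e^{2s}=(\lambda-1)/(\lambda+1)$ of (\ref{eq:char}). The set of these zeros is nonempty and invariant under $e^{2s}\mapsto-e^{2s}$. Hence $a|_V$ has a pair of distinct eigenvalues $\lambda$ and $1/\lambda$, both different from $\pm1$.

\begin{lemma}\label{le:pm}
Neither $1$ nor $-1$ is an eigenvalue of $a|_V$.
\end{lemma}
\proof
Replacing $f$ by $-f$ changes the sign of $a$. So it suffices to exclude $-1$. Fix $p\in U$, and suppose that $W=\ker(I+a)\subset V(p)$ is not zero. Let $T$ be its orthogonal complement in $V(p)$.

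We first introduce coordinates. For $u\in V_i(p)$, let $n_i(u)$ be the Lorentz transformation that fixes $\eta_i^-$, takes $\eta_i^+$ to $\ell_i^+(u)$, and takes $y\in V_i(p)$ to $y+\frac12(u,y)\eta_i^-$. Near $p$ there are unique functions $u_i,v_i$ with values in $V_i(p)$, and real functions $r_i$, all vanishing at $p$, such that
$$\xi_i^+=e^{r_i}n_i(u_i)\eta_i^+,\qquad \xi_i^-=e^{-r_i}n_i(u_i)\ell_i^-(v_i).$$
The map $y\mapsto n_i(u_i)\big(y+\frac12(v_i,y)\eta_i^+\big)$ is an isometry of $V_i(p)$ onto $V_i$. Differentiating, and using this isometry to identify the two spaces, we obtain from (\ref{eq:xi}) that
\begin{equation}\label{eq:forms}
\begin{gathered}
(e_i,\cdot)=dr_i-\tfrac12(v_i,du_i),\qquad \omega_i^+=e^{r_i}du_i,\\
\omega_i^-=e^{-r_i}\big(dv_i+\tfrac14|v_i|^2du_i-\tfrac12(v_i,du_i)v_i\big).
\end{gathered}
\end{equation}

The map $u=(u_1,u_2)$ has constant rank. So locally its image is a submanifold $\Gamma\subset V(p)$, and $T_0\Gamma=T$. By (\ref{eq:forms}),
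$$(v,du)=2\,d(r_1+r_2-F).$$
Hence $2(r_1+r_2-F)=\gamma\circ u$ for a function $\gamma$ on $\Gamma$, and $(v,\cdot)$ restricts to $d\gamma$ on $T_u\Gamma$. The triples $(u,v,r)$ with $u\in\Gamma$ that satisfy this last condition form a manifold of dimension $\dim V+2=\dim U$. The map $(u,v,r)$ is an embedding, because $x_i=\frac12(\xi_i^++\xi_i^-)$. So its image is open in that manifold.

In particular $d\gamma_0=0$, and $U$ contains a point with coordinates $(0,v,r)$ for every small $v\in W$ and $r\in\R^2$. This point lies on the level set of $F$ through $p$ if $r_1+r_2=0$. Let $X$ be a tangent vector there, and put $y=du(X)\in T$. Differentiating $(v,du)=d(\gamma\circ u)$ along a curve tangent to $X$ gives
$$(dv(X),y)=\operatorname{Hess}\gamma(y,y)-(v,\mathit{II}(y,y)),$$
where the Hessian and the second fundamental form $\mathit{II}$ of $\Gamma$ are taken at the origin. By (\ref{eq:forms}), $(\omega^+(X),\omega^-(X))$ therefore equals
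$$\mathcal B_v(y)=\operatorname{Hess}\gamma(y,y)-(v,\mathit{II}(y,y))+\tfrac14\sum_i\big(|v_i|^2|y_i|^2-2(v_i,y_i)^2\big).$$
On the other hand, $\omega^\pm(X)=(I\pm a)X_V$. So the eigenvalues of the quadratic form $\mathcal B_v$ with respect to
$$|\omega^+(X)|^2=e^{2r_1}|y_1|^2+e^{2r_2}|y_2|^2$$
are the numbers $(1-\lambda')/(1+\lambda')$, where $\lambda'\neq-1$ runs over the eigenvalues of $a|_V$. They are constant as long as $r_1+r_2=0$.

We use this in two ways. Let $\mathsf J$ be the involution of $V(p)$ that equals $1$ on $V_1$ and $-1$ on $V_2$. First take $v=0$ and $r=(s,-s)$. The first variation of the eigenvalues at $s=0$ must vanish, and this gives
\begin{equation}\label{eq:null}
(\mathsf Jy,y)=0\quad\mbox{if }ay=\lambda'y\mbox{ with }\lambda'\neq\pm1.
\end{equation}
Next take $r=0$. The squared norm of $\mathcal B_v$ is then a constant polynomial in $v$. Its part of degree four vanishes, so the part of $\mathcal B_v$ that is quadratic in $v$ is zero. Let $v\in W$ be a unit vector. For $y\in T$ we have $(v_1,y_1)=-(v_2,y_2)=\frac12(\mathsf Jv,y)$. After polarization in $y$, we obtain
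\begin{equation}\label{eq:cartan}
(y,y')+(\mathsf Jv,v)(\mathsf Jy,y')=2(\mathsf Jv,y)(\mathsf Jv,y'),\qquad y,y'\in T.
\end{equation}

Now let $y$ and $y'$ be unit eigenvectors of $a$ for $\lambda$ and $1/\lambda$. By (\ref{eq:null}) and (\ref{eq:cartan}),
$$(\mathsf Jv,y)^2=(\mathsf Jv,y')^2=\tfrac12.$$
Since $v,y,y'$ are orthonormal and $|\mathsf Jv|=1$, this forces $(\mathsf Jv,v)=0$. But then (\ref{eq:cartan}) for the pair $y,y'$ reads $0=\pm1$, a contradiction.
\qed

By the lemma, $\mathcal U=(I-a)(I+a)^{-1}$ is a symmetric automorphism of $V$, and $\omega^-=\mathcal U\omega^+$. Let $Z=e^{-2\tau}$. Up to a nonzero constant and an exponential factor, $P_p$ equals $\det(I+Z\mathcal U)$. This is a polynomial in $1/z_1$ and $1/z_2$ with constant term $1$. By (\ref{eq:two}), its homogeneous part of lowest degree is a monomial times $\tilde q(z_1/z_2)$. Hence $\det(I+Z\mathcal U)$ is a polynomial in $1/(z_1z_2)$.

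Setting $1/z_2=0$, and then $1/z_1=0$, we see that both diagonal blocks of $\mathcal U$ are nilpotent. Being symmetric, they vanish. Thus $\mathcal U$ interchanges $V_1$ and $V_2$, and $n_1=n_2=:n$.

The map $(\zeta_1^+,\zeta_2^+)$ is a submersion. Since $\omega_2^-=\mathcal U\omega_1^+$ and $\omega_1^-=\mathcal U\omega_2^+$, there are local diffeomorphisms $\phi,\psi$ between the ideal boundaries such that
$$\zeta_2^-=\phi(\zeta_1^+),\qquad\zeta_1^-=\psi(\zeta_2^+).$$
Represent all ideal points by future null vectors. By (\ref{eq:mixed}) and the symmetry of $\mathcal U$, the functions $\log|(\sigma_1,\psi(\sigma_2))|$ and $\log|(\phi(\sigma_1),\sigma_2)|$ have the same mixed second differential. Their difference is thus a function of $\sigma_1$ plus a function of $\sigma_2$. After rescaling the representatives of $\phi$ and $\psi$, we have
$$(\sigma_1,\psi(\sigma_2))=(\phi(\sigma_1),\sigma_2).$$

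Any open subset of the light cone spans $\Le^{n+1}$. It follows that $\phi$ is the restriction of an invertible linear map $L$, and that $\psi$ is the restriction of its adjoint. The quadratic form $(L\sigma,L\sigma)$ vanishes on an open subset of the light cone. Since $n\geq2$, it is a positive multiple of $(\sigma,\sigma)$. So $L$ is a positive multiple of an isometry $\varphi$ between the two hyperboloids, and its adjoint is a multiple of $\varphi^{-1}$. Therefore
$$\zeta_2^-=\varphi(\zeta_1^+),\qquad\zeta_2^+=\varphi(\zeta_1^-).$$
In other words, $\varphi(x_1)$ and $x_2$ lie on a common geodesic, and $\varphi_*e_1$ and $e_2$ are tangent to it and point in opposite directions. On the open dense set where $\varphi(x_1)\neq x_2$, the function $F$ thus agrees locally with $\pm d(\varphi(x_1),x_2)$ up to a constant. This is $(iv)$.
\qed

\begin{remarks}
{\em $(i)$ For $Q=\Hy^n\times\R$, the hypersurfaces $\pi^{-1}(\Sigma)$ with $\Sigma$ an oblique line are the constant angle hypersurfaces of \cite[Corollary 2]{To} that are generated by a horosphere. In this case Theorem \ref{thm:main} recovers the classification in \cite{LP}.

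\smallskip
\noindent $(ii)$ The bound $k\leq2$ in Case 2 has no counterpart for spheres, because the half-planes in (\ref{eq:stable}) are then replaced by discs. For instance, let $x,y,z$ be unit quaternions. The function $\Psi=\operatorname{Re}(xyz)$ on $\Sf^3\times\Sf^3\times\Sf^3$ satisfies $|\nabla\Psi|^2=3(1-\Psi^2)$ and $\Delta\Psi=-9\Psi$. Its regular level sets are isoparametric and involve all three factors.}
\end{remarks}

\noindent{\em Proof of Corollary \ref{cor:hom}:}
The models in $(ii)$--$(iv)$ are complete. Those in $(iii)$ are homogeneous. So are those in $(iv)$, because hyperbolic space is two-point homogeneous.

For $(ii)$, identify each hyperbolic factor with the solvable group of its upper half-space model, placing the ideal point of $b_i$ at infinity. Then $Q$ is a Lie group with a left invariant metric and, after adding constants to the $b_i$, the map $\pi$ is a homomorphism. The preimage of a hyperplane is a coset of a closed subgroup, hence it is homogeneous. If $\Sigma$ is a tube whose axis has normal space $E\subset\R^m$, then $\pi^{-1}(\Sigma)$ is the product of a round cylinder in $\R^m$ with the hyperbolic factors, and is again homogeneous. In all these cases $(a)$, $(b)$ and $(c)$ hold.

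Suppose now that $E\not\subset\R^m$. The unit normal $\nu$ of $\Sigma$ ranges over the unit sphere of $E$, and $\dim E\geq2$. For some $i\leq k$, the coordinate $\nu_i$ is a nonzero linear function on $E$, so it is not constant on any open subset of that sphere. We have $\theta_i=|\nu_i|$, and $-\kappa_i\nu_i$ is a principal curvature. Hence $(a)$, $(b)$ and $(c)$ all fail. Finally, $\rho^\perp$ contains a subspace $E\not\subset\R^m$ of dimension at least two exactly when $k\geq2$ and $k+m\geq3$.
\qed

\noindent{\em Proof of Theorem \ref{thm:sym}:}
We have $R_N=-\mu^2$ on $V$ and $R_N=0$ on $V_0$. So case $(1)$ of Proposition \ref{prop:dich} gives $(c)$ on $U$. Case $(2)$ gives $(a)$ or $(b)$ on $U$. For $(b)$, note that $\theta$ is proportional to an element of $\Lambda-\Lambda$, and that there is one finite set $\Lambda$ for each of the finitely many faces of the chamber.

All these conclusions are analytic identities. Indeed, $(c)$ involves the equations $[S,R_N]=0$ and $(S^2+R_N)R_N=0$, and the type is determined by the values of the $K$-invariant polynomials on $\fp$. They therefore hold on the original neighborhood on which $f$ was defined, and then on all of $M$.
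\qed

\end{document}
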